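\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\title{Three-cycles in the action of the cactus group on standard Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\syt}{\mathrm{SYT}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}

\begin{abstract}
Liao and Rybnikov proved that the cactus group $C_n$ induces every even permutation of the standard Young tableaux of a shape $\lambda$, provided that $\lambda$ is neither a hook nor self-transpose. Their proof relies on the classification of finite simple groups. We give a short elementary proof of a stronger statement: any $3$-cycle of tableaux of such a shape is induced by an element of $C_n$ that fixes all tableaux of shapes other than $\lambda$ and its transpose. The same induction covers self-transpose shapes, and yields the description of the orbits on pairs of tableaux as well.
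\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

\subsection{Cactus group}
The \emph{cactus group} $C_n$ plays for tensor products of crystals the role that the braid group plays for representations of quantum groups \cite{HK}. It has a generator $s_{[i,j]}$ for each $1\le i<j\le n$, and its defining relations are:
\begin{enumerate}
\item $s_{[i,j]}^2=1$;
\item $s_{[i,j]}$ and $s_{[k,l]}$ commute when $j<k$;
\item $s_{[i,j]}s_{[k,l]}s_{[i,j]}=s_{[i+j-l,\,i+j-k]}$ when $i\le k<l\le j$.
\end{enumerate}

\subsection{$C_n$-action on tableaux}
For a partition $\lambda$ of $n$, partial Sch\"utzenberger involutions define an action of $C_n$ on the set $\syt(\lambda)$ of standard Young tableaux of shape $\lambda$. By the work of Berenstein and Kirillov \cite{BK} and of Chmutov, Glick and Pylyavskyy \cite{CGP}, the resulting permutation group is generated by the Bender--Knuth involutions.

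Vershik and Tsilevich \cite{VT} determined this group for hooks and for $\lambda=(n-2,2)$, and conjectured that it is a Coxeter group of type $D$ for self-transpose shapes other than hooks. Two-row shapes were studied by Germanskov \cite{Ger}, and the analogous groups for posets by Chiang et al.\ \cite{Ch}. Arbitrary shapes were treated by Liao and Rybnikov \cite{LR}.

\subsection{Main results}
We give a new proof of the two main theorems of \cite{LR}. Throughout, a prime denotes transposition.

\medskip
\noindent\textbf{Theorem A} (Liao--Rybnikov)\textbf{.} \emph{Let $\lambda\vdash n$.
\begin{enumerate}
\item $C_n$ has a single orbit on $\syt(\lambda)$.
\item If $\lambda$ is not a hook and $\lambda\ne\lambda'$, the action is $2$-transitive.
\item If $\lambda$ is a hook, the orbits on pairs $(S,U)$ are classified by the number of entries common to the first rows of $S$ and $U$.
\item If $\lambda$ is not a hook and $\lambda=\lambda'$, the orbits on pairs $(S,U)$ are classified by whether $U=S$, $U=S'$, or neither.
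\end{enumerate}}

\medskip
\noindent\textbf{Theorem B} (Liao--Rybnikov)\textbf{.} \emph{If $\lambda\vdash n$ is not a hook and $\lambda\ne\lambda'$, then $C_n$ acts on the $N$ elements of $\syt(\lambda)$ as $A_N$ or as $S_N$.}
\medskip

The proof in \cite{LR} establishes transitivity on pairs and then on triples, by two inductions with lists of cases checked by hand. It then invokes the list of $3$-transitive groups, which rests on the classification of finite simple groups, and removes the unwanted groups by counting fixed points. We replace all of this by one induction, which proves the following. Call two tableaux $S,U$ \emph{independent} if $U\ne S$ and $U\ne S'$.

\medskip
\noindent\textbf{Theorem C.} \emph{Let $\lambda\vdash n$ not be a hook, and let $a,b,c\in\syt(\lambda)$ be pairwise independent. Then some element of $C_n$ acts on the set of \textbf{all} standard tableaux with $n$ boxes as
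\[
[a,b,c]:=(a\ b\ c)(a'\ b'\ c').
\]}

Controlling all shapes at once is what makes the induction easy. An element $[a,b,c]$ on $n-1$ boxes moves very few tableaux with $n$ boxes. A commutator of two such elements, one of them conjugated by the last Bender--Knuth involution, is therefore again of the form $[a,b,c]$. A connectivity argument then gives all the others.

The only result we quote is Proposition~\ref{pr:BK}, which identifies the cactus action with the Bender--Knuth action. The only explicit computations concern the five tableaux of shape $(3,2)$ and their extensions by one box.

\medskip
\noindent\textbf{Remark.} Theorem~C also gives the results of \cite{LR} on pairs and triples of different shapes (Corollary~\ref{co:tuples}), and the conjecture of Vershik and Tsilevich up to index two (Corollary~\ref{co:D}). The applications of Theorem~B to Galois groups of Bethe ansatz equations and Schubert problems \cite[Section~7]{LR} use only its statement, so they no longer need the classification.

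\subsection{Origins of the method}
From \cite{LR} we keep the idea of removing the largest entry and working with several shapes together. Elements that move only one part of the set of tableaux already appear in the treatment of $(n-2,2)$ in \cite{VT}. Lemmas~\ref{le:comm} and~\ref{le:graph} adapt two classical facts about permutation groups: the commutator trick behind Bochert's bound, and Jordan's theorem on primitive groups containing a $3$-cycle (see \cite[Section~3.3]{DM}). Imposing two conditions at once by a commutator of permutations of five letters is the device of Barrington \cite{Ba}. Finally, Theorem~C has a linear counterpart in Marin's description of the Lie algebra generated by transpositions \cite{Ma}, where the same three kinds of shapes occur.

\subsection{Organization of the paper}
Section~\ref{se:prelim} sets up the notation and deals with single tableaux and with hooks. Section~\ref{se:cycles} contains two lemmas on the permutations $[a,b,c]$. We prove Theorem~C in Section~\ref{se:C} and deduce Theorems~A and~B in Section~\ref{se:AB}.

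\section{Cactus group and Bender--Knuth involutions}\label{se:prelim}

\subsection{Bender--Knuth involutions}
Let $\syt_n$ be the set of standard tableaux with $n$ boxes, of all shapes. For $1\le i<n$, the involution $t_i$ of $\syt_n$ fixes a tableau if the boxes of $i$ and $i+1$ share a side, and exchanges these two entries otherwise. Let $G_n$ be the group of permutations of $\syt_n$ generated by $t_1,\dots,t_{n-1}$. Its elements preserve shapes and commute with transposition. Products act from right to left.

\begin{prop}[\cite{BK,CGP}]\label{pr:BK}
The element $q_i=t_1(t_2t_1)\cdots(t_i\cdots t_1)$ is the Sch\"utzenberger involution on the entries $1,\dots,i+1$, and $s_{[1,i+1]}\mapsto q_i$ defines an action of $C_n$ on $\syt_n$.
\end{prop}

Since the $s_{[1,i+1]}$ generate $C_n$ and $q_{i-1}^{-1}q_i=t_i\cdots t_1$, the image of $C_n$ is $G_n$. From now on we work with $G_n$.

\subsection{Notation}
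The box in row $i$ and column $j$ is written $(i,j)$. A shape is a \emph{hook} if it does not contain the box $(2,2)$. A \emph{corner} is a removable box. We call a corner of a non-hook shape \emph{good} if it is not the box $(2,2)$, that is, if its removal leaves a non-hook shape. When $\lambda\vdash n$ is fixed and $x$ is a corner, $X_x$ denotes the set of tableaux in $\syt(\lambda)$ with $n$ in the box $x$.

For $T\in\syt_n$, let $T^-$ be $T$ with the entry $n$ deleted. We regard $G_{n-1}$ as the subgroup of $G_n$ generated by $t_1,\dots,t_{n-2}$: it acts on $T$ by acting on $T^-$ and leaving $n$ in place. The remaining generator $t_{n-1}$ is abbreviated to $t$. The set of tableaux moved by $g$ is $\supp g$.

\subsection{Single tableaux and hooks}
The next two lemmas are well known; see \cite{VT,Ch,LR}.

\begin{lemma}\label{le:trans}
$G_n$ is transitive on $\syt(\lambda)$ for every $\lambda\vdash n$.
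\end{lemma}

\begin{proof}
By induction, $G_{n-1}$ is transitive on each $X_x$. If $x\ne y$ are corners, then $t$ sends a tableau with $n$ in $x$ and $n-1$ in $y$ from $X_x$ to $X_y$.
\end{proof}

\begin{lemma}\label{le:hook}
Encode a tableau of a given hook shape by the set $R\subseteq\{2,\dots,n\}$ of entries other than $1$ in its first row. Then $t_1$ acts trivially, and for $i\ge2$ the involution $t_i$ acts on $R$ as the transposition $(i\ \ i+1)$.
\end{lemma}

\begin{proof}
The entries $1$ and $2$ always share a side. For $i\ge2$, the entries $i$ and $i+1$ share a side exactly when both or neither belong to $R$.
\end{proof}

\section{Paired $3$-cycles}\label{se:cycles}

We call the permutation $[a,b,c]$ of $\syt_n$ a \emph{paired $3$-cycle}. It is defined whenever $a,b,c$ are pairwise independent tableaux of the same shape. Note that $[a',b',c']=[a,b,c]$, and that $g[a,b,c]g^{-1}=[ga,gb,gc]$ for $g\in G_n$.

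\begin{lemma}\label{le:comm}
Let $g,h\in G_n$ satisfy $\supp g\cap\supp h=\{a,a'\}$, with $ga\ne a'$ and $ha\ne a'$. Then $ghg^{-1}h^{-1}=[a,ga,ha]$.
\end{lemma}

\begin{proof}
Put $b=ga$ and $c=ha$. Both supports are closed under transposition, $b$ lies only in the first, and $c$ only in the second. So $a,b,c$ are pairwise independent. On $\supp h$, the permutation $g$ agrees with the involution $r=(a\ b)(a'\ b')$. Hence $ghg^{-1}=rhr$, and
\[
ghg^{-1}h^{-1}=r\cdot hrh^{-1}=(a\ b)(a'\ b')\cdot(c\ b)(c'\ b')=[a,b,c].\qedhere
\]
\end{proof}

\begin{defn*}
A \emph{pentad} is a set of five pairwise independent tableaux of the same shape such that $[a,b,c]\in G_n$ for any three distinct members $a,b,c$. Let $\Gamma_n$ be the graph on $\syt_n$ in which two distinct tableaux are joined if some pentad contains both.
\end{defn*}

Transposition and the elements of $G_n$ send pentads to pentads, so they are automorphisms of $\Gamma_n$.

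\begin{lemma}\label{le:graph}
If $a,b,c$ are pairwise independent and lie in one connected component of $\Gamma_n$, then $[a,b,c]\in G_n$.
\end{lemma}

\begin{proof}
Suppose first that $ab$ and $bc$ are edges, with $a$ and $c$ independent. Among the three other members of a pentad containing $a,b$, choose $d$ independent of $c$. Among the three other members of a pentad containing $b,c$, choose $e$ independent of $a$ and $d$. Lemma~\ref{le:comm}, applied to $[b,a,d]$ and $[b,c,e]$, shows that $G_n$ contains $[b,a,c]$, and hence its inverse $[a,b,c]$. Moreover, $ac$ is an edge, being the image of $ab$ under $[b,c,e]$.

It remains to see that any two independent vertices of a component are joined. Let $v_0,\dots,v_k$ be a shortest path between them, and suppose $k\ge2$. By the previous paragraph, $v_{i+2}=v_i'$ for all $i\le k-2$. As $v_k\ne v_0'$, we have $k\ge3$. But then the transpose of the edge $v_2v_1$ is $v_0v_3$, which shortens the path.
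\end{proof}

\section{Proof of Theorem C}\label{se:C}

\subsection{Proof outline}
We use induction on $n$. Assuming the theorem for $n-1$, we construct a pentad in $X_x$ for each good corner $x$ (Proposition~\ref{pr:pentad}). We then show that each non-hook shape forms a single component of $\Gamma_n$ (Proposition~\ref{pr:conn}), so that Lemma~\ref{le:graph} applies.

\subsection{Base case}\label{ss:base}
For $n\le4$ there are no three pairwise independent tableaux of a non-hook shape. For $n=5$, the non-hook tableaux are the following five and their transposes:
\ytableausetup{smalltableaux,centertableaux}
\[
a_1=\ytableaushort{123,45}\,,\quad
a_2=\ytableaushort{124,35}\,,\quad
a_3=\ytableaushort{134,25}\,,\quad
a_4=\ytableaushort{125,34}\,,\quad
a_5=\ytableaushort{135,24}\,.
\]
The generators permute them by
\[
t_2=(a_2\ a_3)(a_4\ a_5),\qquad t_3=(a_1\ a_2),\qquad t_4=(a_2\ a_4)(a_3\ a_5).
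\]
Thus $z=(t_2t_3)^3$ acts on them as $(a_4\ a_5)$, and it fixes all hook tableaux by Lemma~\ref{le:hook}. Conjugating successively by $t_4,t_3,t_4$ gives $(a_2\ a_3)$, $(a_1\ a_3)$, $(a_1\ a_5)$. These four transpositions generate $S_5$. So $G_5$ contains every permutation of the indices, applied to both the $a_i$ and the $a_i'$ and fixing the hook tableaux. This proves Theorem~C for $n=5$.

\subsection{Constructing pentads}
In the rest of this section, $n\ge6$, Theorem~C is assumed for $n-1$, and $\lambda\vdash n$ is not a hook.

\begin{prop}\label{pr:pentad}
For every good corner $x$ of $\lambda$, the set $X_x$ contains a pentad $\{T_1,\dots,T_5\}$ such that $T_1^-,\dots,T_5^-$ are pairwise independent.
\end{prop}

\begin{proof}[Proof for $n\ge7$]
We first choose a good corner $y$ of $\lambda\setminus x$ such that every $T\in X_x$ with $n-1$ in $y$ has the following property:
\begin{equation}\tag{$*$}\label{eq:star}
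\text{if $U\in\syt_n$, \ $U^-=T^-$ and $(tU)^-=(tT)^-$, then $U=T$.}
\end{equation}

\textbf{Case 1:} $\lambda$ has another good corner. Take it as $y$. Then $U$ has $n-1$ in $y$, while $tU$ has $n-1$ in $x$. So $U$ has $n$ in $x$, and $U=T$.

\textbf{Case 2:} $x$ is the only good corner. Up to transposition, $\lambda$ is then either $(n-2,2)$ or a rectangle with at least as many columns as rows. Write $x=(i,j)$ and take $y=(i,j-1)$. Since $n\ge7$, this is a good corner of $\lambda\setminus x$; also $j\ge3$, and the box $(i+1,j-2)$ is not in $\lambda$. Now $tT=T$, so $(tU)^-=U^-$, which means that $n$ lies directly to the right of $y$ or directly below $y$ in $U$. The box below $y$ cannot be added to $T^-$, because its left neighbour is missing. So again $U=T$.

The shape $\lambda\setminus\{x,y\}$ is not a hook and has at least five boxes, so it contains the diagram of $(3,2)$ or of $(2,2,1)$. Choose $T\in X_x$ with $n-1$ in $y$ and with $1,\dots,5$ filling that diagram. Let $T_1,\dots,T_5$ be obtained from $T$ by rearranging $1,\dots,5$ in the five standard ways. Call the subtableau on $1,\dots,5$ the \emph{head} of a tableau. The heads of the $T_i$ are pairwise independent, and since $n\ge7$, neither applying $t$ nor deleting $n$ changes a head.

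For any ordering $i,j,k,l,m$ of the five indices, the inductive hypothesis gives elements
\[
g=[T_i^-,T_j^-,T_l^-],\qquad h=t\,[(tT_i)^-,(tT_k)^-,(tT_m)^-]\,t
\]
of $G_n$, with $gT_i=T_j$ and $hT_i=T_k$. Suppose that $U$ is moved by both. Up to transposition, its head is that of $T_i$, $T_j$ or $T_l$, and also that of $T_i$, $T_k$ or $T_m$. Replacing $U$ by $U'$ if necessary, we may therefore assume that $U$ has the head of $T_i$. Then $U^-=T_i^-$ and $(tU)^-=(tT_i)^-$, so $U=T_i$ by \eqref{eq:star}. Thus $\supp g\cap\supp h=\{T_i,T_i'\}$, and Lemma~\ref{le:comm} gives $[T_i,T_j,T_k]\in G_n$.
\end{proof}

\begin{proof}[Proof for $n=6$]
Let $b_i,c_i,d_i$ be obtained from $a_i$ by placing $6$ in the box $(1,4)$, $(2,3)$, $(3,1)$, respectively. The sets $\{b_i\}$, $\{c_i\}$, $\{d_i\}$ and their transposes are exactly the sets $X_x$ in question, so we must show that these three are pentads. As $G_5$ permutes the indices arbitrarily, one paired $3$-cycle in each set is enough.

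The element $\gamma_{ijk}=[a_i,a_j,a_k]\in G_5$ acts on $\syt_6$ as
\[
\gamma_{ijk}=[b_i,b_j,b_k]\,[c_i,c_j,c_k]\,[d_i,d_j,d_k].
\]
The involution $t=t_5$ fixes $b_4$ and all the $c_i$, and it sends $d_4$ to $d_5'$. For $i\le3$, the tableaux $tb_i$ and $td_i$ have $6$ in the box $(2,2)$, so they are fixed by every $\gamma$. We apply Lemma~\ref{le:comm} three times.
\begin{enumerate}
\item The supports of $\gamma_{145}$ and $t\gamma_{123}t$ meet in $\{c_1,c_1'\}$. So $[c_1,c_4,c_2]\in G_6$, and $\{c_i\}$ is a pentad.
\item Consequently $g=[b_4,b_1,b_2][d_4,d_1,d_2]$ lies in $G_6$. The supports of $g$ and $tgt$ meet in $\{b_4,b_4'\}$. So $[b_4,b_1,tb_1]\in G_6$.
\item The supports of $[b_4,b_1,tb_1]$ and $\gamma_{423}$ meet in $\{b_4,b_4'\}$. So $[b_4,b_1,b_2]\in G_6$, and $\{b_i\}$ is a pentad.
\end{enumerate}
Finally, $[d_4,d_1,d_2]=[b_4,b_1,b_2]^{-1}g\in G_6$.
\end{proof}

\subsection{Connectivity}

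\begin{prop}\label{pr:conn}
The set $\syt(\lambda)$ is a connected component of $\Gamma_n$.
\end{prop}

\begin{proof}
Let $x$ be a good corner, take $T_1,\dots,T_5$ as in Proposition~\ref{pr:pentad}, and let $U\in X_x$. At most one of the $T_i^-$ equals $U^-$ or its transpose, so we may assume that $T_1^-,T_2^-,T_3^-$ are independent of $U^-$. The element $[T_1^-,U^-,T_2^-]\in G_{n-1}$ sends the edge $T_1T_3$ to $UT_3$. Hence $X_x$ lies in a single component $B_x\subseteq\syt(\lambda)$.

The group $G_n$ permutes the components. Since $G_{n-1}$ preserves $X_x$, it preserves $B_x$. By Lemma~\ref{le:trans}, it is now enough to show that $tB_x=B_x$ for one good corner $x$.

\textbf{Case 1:} $\lambda$ has at least three corners. Choose distinct corners $x,y,w$ with $x$ and $y$ good. Recall that $tX_u$ meets $X_v$ for any two distinct corners $u,v$. So $t$ exchanges $B_x$ and $B_y$, and both of them meet $X_w$. As $G_{n-1}$ is transitive on $X_w$, both contain $X_w$. Thus $B_x=B_y=tB_x$.

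\textbf{Case 2:} $\lambda$ has at most two corners. It suffices to find a tableau with $n$ in a good corner $x$ and $n-1$ next to it, since $t$ fixes such a tableau. If the box $(2,2)$ is a corner, then $\lambda$ is $(n-2,2)$ up to transposition, and we put $n-1,n$ at the end of the first row. Otherwise all corners are good. A staircase $(k,k-1,\dots,1)$ with at least six boxes has at least three corners, so $\lambda$ is not a staircase. It therefore has two equal nonzero rows, or a row exceeding the next (possibly empty) row by at least two. In either case a domino can be removed from $\lambda$, and we put $n-1,n$ in that domino.
\end{proof}

Proposition~\ref{pr:conn} and Lemma~\ref{le:graph} give Theorem~C for $n$, and the induction is complete. \qed

\section{Proofs of Theorems A and B}\label{se:AB}

\subsection{The alternating group}
\begin{proof}[Proof of Theorem B]
Since $\lambda\ne\lambda'$, any three distinct tableaux $a,b,c\in\syt(\lambda)$ are pairwise independent, and $[a,b,c]$ restricts to the $3$-cycle $(a\ b\ c)$ on $\syt(\lambda)$. By Theorem~C, the image of $C_n$ contains all $3$-cycles, and these generate $A_N$.
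\end{proof}

\subsection{Pairs and triples}
The following statement contains Theorems~4.1 and~5.1 of \cite{LR}.

\begin{cor}\label{co:tuples}
Let $k\le3$, and let $(S_1,\dots,S_k)$ and $(U_1,\dots,U_k)$ each consist of pairwise independent tableaux in $\syt_n$. Suppose that $S_i$ and $U_i$ have the same shape for each $i$, and that this shape is a hook for at most one $i$. Then the two tuples lie in one orbit of $C_n$.
\end{cor}

\begin{proof}
List the hook first, if there is one. By Lemma~\ref{le:trans}, we may assume $S_1=U_1$. Suppose that $S_j=U_j$ for all $j<i$, where $i\ge2$. We move $S_i$ to $U_i$ while fixing these tableaux.

Let $n\ge5$. The shape of $S_i$ has five pairwise independent tableaux, obtained by varying a head of shape $(3,2)$ or $(2,2,1)$. If $S_i$ and $U_i$ are independent, we can therefore choose $W$ of this shape independent of $S_1,\dots,S_i,U_i$, and apply $[S_i,U_i,W]$. If $U_i=S_i'$, we first move $S_i$ in the same way to a tableau independent of $S_1,\dots,S_i$.

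If $n\le4$, the only possibility is that $k=2$, $S_1$ is a hook tableau and $S_2$ has shape $(2,2)$. Then $(t_2t_3)^3$ fixes $S_1$ and exchanges the two tableaux of shape $(2,2)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Lemma~\ref{le:trans}. For (3), Lemma~\ref{le:hook} identifies the action with that of $S_{n-1}$ on subsets of a fixed size, and a pair of such subsets is determined up to permutation by the size of its intersection. For (2) and (4), the independent pairs form at most one orbit by Corollary~\ref{co:tuples}. By (1), the pairs $(S,S)$ form one orbit, and so do the pairs $(S,S')$ when $\lambda=\lambda'$.
\end{proof}

\subsection{Self-transpose shapes}

\begin{cor}\label{co:D}
Let $\lambda=\lambda'$ be a non-hook shape with $n\ge5$ boxes and $2m$ standard tableaux. Then $C_n$ acts on $\syt(\lambda)$ as the Coxeter group $W(D_m)$ or as its rotation subgroup of index two.
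\end{cor}

\begin{proof}
Label the tableaux by $\pm e_1,\dots,\pm e_m$ so that transposition is negation. The reflections of $W(D_m)$ are then the permutations $(a\ b)(a'\ b')$ with $a,b$ independent. Each $t_i$ is a product of such reflections, because $t_iT\ne T'$: the involution changes at most two boxes, whereas $T$ and $T'$ differ in all off-diagonal boxes, of which there are at least four. On the other hand, the paired $3$-cycles are the products of two non-commuting reflections. These generate the rotation subgroup, since the Dynkin diagram is connected. Now apply Theorem~C.
\end{proof}

\end{document}
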